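\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The Phase Transition of Two Repelling Random Walks]{The Phase Transition of Two Repelling\\ Random Walks on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two particles move on a finite complete graph. Each jumps to a vertex with probability proportional to $\max\{s,\delta\}^{-\alpha}$, where $s$ is the fraction of time the other has spent there. Chen proved that for large $\alpha$ the overlap of the two occupation measures is eventually below $4\delta$, and conjectured that the critical exponent is $1$. We prove this conjecture and show that for every $\alpha>1$ the overlap has exact order $\delta^\alpha$. For $\alpha>1$ and $\delta=0$, the particles almost surely divide the vertices between them in finite time. At $\alpha=1$ the occupation measures converge to a random limit, whose support we determine.
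\end{abstract}

\maketitle

\section{Introduction}

The transition probabilities of a reinforced random walk depend on its past visits to edges or vertices; see the survey \cite{Psurvey}. Most of the theory concerns one particle attracted by its own past, and a recurring question is how strong the reinforcement must be for the particle to localize.

Following a proposal of Benjamini, Chen \cite{Chen} studied two particles on the complete graph with $d\ge3$ vertices, each repelled by the past of the other. The repulsion is a power $-\alpha$ of the occupation measure, truncated at a small level $\delta>0$. He proved that the overlap of the two occupation measures is eventually less than $4\delta$ when $\alpha\ge\alpha(d)$ \cite[Theorem 2.2]{Chen}. The threshold given by his proof is not explicit and is at least $d$. He conjectured that the overlap is eventually at most $c(\alpha,d)\delta$ for every $\alpha>1$, and that both measures become uniform for $\alpha<1$ \cite[Conjecture 6.2]{Chen}. He also asked what happens without truncation \cite[Problem 6.3]{Chen}.

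Later work has dealt with other transition rules. Rosales, Prado and Pires \cite{RPP} treated weights that are exponential in the occupation measures, using an entropy as Lyapunov function, and located a phase transition on the graph with two vertices; see also \cite{PCR}. Prado and Rosales \cite{PR} obtained convergence and small overlap in a model where each particle is also attracted by its own past. These results do not cover Chen's weights, for which his theorem is, to our knowledge, the best available.

In this paper we prove the conjecture, find the true order of the overlap, and settle the untruncated and the critical cases. We keep Chen's framework of stochastic approximation. His Lyapunov function is the overlap itself, an $\ell^1$ norm. Our starting point is that the corresponding $\ell^p$ norm, with $p$ conjugate to $\alpha$, works for all $\alpha>1$.

\section{The model and statement of results}

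Fix $d\ge2$, $\alpha>0$ and $0\le\delta<1$, and let $V=\{1,\dots,d\}$.

\begin{notation}
\begin{enumerate}
\item $\Delta$ is the simplex of probability vectors on $V$, and $U=(1/d,\dots,1/d)$.
\item $D=\Delta\times\Delta$ has relative interior $\mathring D$ and tangent space $TD$.
\item The \emph{overlap} of $u,v\in\Delta$ is $\langle u,v\rangle=\sum_iu_iv_i$. For $S\subset V$ we write $u(S)=\sum_{i\in S}u_i$.
\item For $\alpha>1$ we put $p=\alpha/(\alpha-1)$ and $\delta_0=\delta_0(\alpha,d)=(3p)^{-2}d^{-p-3}$.
\end{enumerate}
\end{notation}

Let $f(s)=\max\{s,\delta\}$ and
\[
\pi_i(v)=A(v)f(v_i)^{-\alpha},\qquad A(v)=\Big(\sum_{k=1}^df(v_k)^{-\alpha}\Big)^{-1}.
\]
Fix an initial condition $(x(0),y(0))\in D$, which must lie in $\mathring D$ if $\delta=0$. The particles have positions $X_n,Y_n\in V$ and visit counts
\begin{align*}
\xi_i(n)&=d\,x_i(0)+\#\{1\le k\le n:X_k=i\},\\
\eta_i(n)&=d\,y_i(0)+\#\{1\le k\le n:Y_k=i\}.
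\end{align*}
Their occupation measures are $x(n)=\xi(n)/(n+d)$ and $y(n)=\eta(n)/(n+d)$, and we write $z(n)=(x(n),y(n))$. Given the history $\FF_n$ up to time $n$, the next positions are independent, with
\[
\PP(X_{n+1}=i\mid\FF_n)=\pi_i(y(n)),\qquad \PP(Y_{n+1}=i\mid\FF_n)=\pi_i(x(n)).
\]
The theorem of \cite{Chen} concerns the case $\delta>0$, $z(0)=(U,U)$. We call $(u,v)\in\mathring D$ an \emph{equilibrium} if $u=\pi(v)$ and $v=\pi(u)$.

\begin{theorem}\label{main}
Let $\alpha>1$ and $\delta>0$.
\begin{enumerate}
\item[(a)] There is a constant $C(\alpha,d)$ such that, almost surely,
\[
\frac{\delta^\alpha}{d}\le\liminf_{n\to\infty}\langle x(n),y(n)\rangle
\le\limsup_{n\to\infty}\langle x(n),y(n)\rangle
\le\min\big\{d^{1/\alpha}\delta,\ C(\alpha,d)\delta^\alpha\big\}.
\]
\item[(b)] Suppose $\delta\le\delta_0$. For each partition of $V$ into nonempty sets $S,T$ there is exactly one equilibrium $z^S=(u,v)$ with
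\[
u_i\ge1/d,\ v_i<\delta\quad(i\in S),\qquad v_i\ge1/d,\ u_i<\delta\quad(i\in T).
\]
Almost surely $z(n)$ converges to one of these $2^d-2$ points, and each is the limit with positive probability. The overlap at $z^S$ is at most $2(d\delta)^\alpha<2\delta$, and as $\delta\to0$ it is asymptotic to
\[
\Big(\frac{|S|^\alpha}{|T|}+\frac{|T|^\alpha}{|S|}\Big)\delta^\alpha .
\]
\end{enumerate}
\end{theorem}

Without truncation the separation is complete.

\begin{theorem}\label{zero}
Let $\alpha>1$ and $\delta=0$. Almost surely there is a nonempty proper subset $S\subset V$ such that $X_n\in S$ and $Y_n\notin S$ for all large $n$. Moreover, $x(n)$ and $y(n)$ converge to limits with supports $S$ and $V\setminus S$, and $n\langle x(n),y(n)\rangle$ has a finite positive limit. Every nonempty proper subset occurs as $S$ with positive probability.
\end{theorem}

The last theorem covers the remaining exponents, with or without truncation.

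\begin{theorem}\label{weak}
Let $\delta\ge0$.
\begin{enumerate}
\item[(a)] If $\alpha<1$, or if $\alpha=1$ and $\delta\ge1/d$, then $z(n)\to(U,U)$ almost surely.
\item[(b)] If $\alpha=1$ and $\delta<1/d$, then $z(n)$ converges almost surely to a point of
\[
E=\{(u,v)\in\mathring D:\ u_1v_1=\dots=u_dv_d,\ \ u_i,v_i\ge\delta\text{ for all }i\}.
\]
The limit lies in any given nonempty relatively open subset of $E$ with positive probability.
\end{enumerate}
\end{theorem}

Theorems \ref{main}(a) and \ref{weak}(a) prove Chen's conjecture with $c(\alpha,d)=d^{1/\alpha}$, and Theorem \ref{zero} answers his question about $\delta=0$. Since $\delta_0$ increases with $\alpha$, his bound $4\delta$ holds for small $\delta$ with \emph{any} threshold $\alpha(d)>1$. By Theorem \ref{weak} it fails when $\alpha\le1$ and $\delta<1/(4d)$. The hypothesis that $\delta$ is small cannot be removed from Theorem \ref{main}(b); see Proposition \ref{odd}.

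Sections \ref{sa} and \ref{dyn} collect the probabilistic and dynamical tools. The three theorems are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}. Section \ref{further} discusses what remains open.

\section{Stochastic approximation algorithms}\label{sa}

Let $\gamma_n=1/(n+d+1)$ and $F(u,v)=(\pi(v)-u,\pi(u)-v)$. As in \cite{Chen},
\begin{equation}\label{rec}
z(n+1)-z(n)=\gamma_n\big[F(z(n))+\epsilon_n\big],
\end{equation}
where $\epsilon_n\in TD$ has coordinates $1_{X_{n+1}=i}-\pi_i(y(n))$ and $1_{Y_{n+1}=i}-\pi_i(x(n))$. These are bounded martingale differences, so $\sum_n\gamma_n\epsilon_n$ converges almost surely.

To handle rarely visited vertices we compare the counts with their compensators
\[
\bar\xi_i(n)=\xi_i(0)+\sum_{k<n}\pi_i(y(k)),\qquad
\bar\eta_i(n)=\eta_i(0)+\sum_{k<n}\pi_i(x(k)).
\]
In almost sure statements, the constants implicit in $O(\cdot)$ and $\asymp$ may be random.

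\begin{lemma}\label{comp}
Almost surely $\xi_i(n)-\bar\xi_i(n)=O(\bar\xi_i(n)^{2/3})$. In particular, either $\xi_i$ and $\bar\xi_i$ are both bounded, or both tend to infinity and their ratio tends to $1$. The same holds for $\eta_i$.
\end{lemma}

\begin{proof}
The martingale $N=\xi_i-\bar\xi_i$ has predictable variation $\langle N\rangle_n\le\bar\xi_i(n)$. The strong law for square integrable martingales \cite[Section 5.4]{Durrett} gives $N_n=O(1+\langle N\rangle_n^{2/3})$.
\end{proof}

We can also subtract only the noise after time $m$. For $n\ge m$ set
\[
z^m(n)=(x^m(n),y^m(n))=z(n)-\frac1{n+d}\sum_{k=m}^{n-1}\epsilon_k .
\]
Then $z^m(m)=z(m)$, $z^0(n)=(\bar\xi(n),\bar\eta(n))/(n+d)$, and
\begin{equation}\label{shadow}
z^m(n+1)=(1-\gamma_n)z^m(n)+\gamma_n\big(\pi(y(n)),\pi(x(n))\big).
\end{equation}

\begin{lemma}\label{reach}
Let $O\subset D$ be nonempty and relatively open. For all large $m$, with positive probability, $z(m)\in O$ and $\|z(n)-z^m(n)\|_\infty\le n^{-1/3}$ for every $n\ge m$.
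\end{lemma}

\begin{proof}
Every finite sequence of moves has positive probability, so $\PP(z(m)\in O)>0$ for large $m$. By Azuma's inequality, given $\FF_m$ the second condition fails with probability at most $4d\sum_{n\ge m}\exp(-n^{1/3}/2)$, which tends to $0$.
\end{proof}

\section{The dynamical approach}\label{dyn}

\subsection{Limit sets}
When $\delta>0$, the formula for $F$ defines a Lipschitz vector field on $\R^{2d}$. Let $\Phi$ be the flow of
\begin{equation}\label{ode}
\dot u=\pi(v)-u,\qquad \dot v=\pi(u)-v .
\end{equation}
A dot always denotes the derivative along this flow. A set $K$ is \emph{invariant} if $\Phi_t(K)=K$ for all $t\in\R$. A compact invariant set $K$ is \emph{internally chain recurrent} if, for all $z\in K$ and $r,\tau>0$, there are $k\ge1$, points $z=z_0,z_1,\dots,z_k=z$ of $K$ and times $t_j\ge\tau$ with $\|\Phi_{t_j}(z_j)-z_{j+1}\|<r$ for $0\le j<k$.

\begin{theorem}[Bena\"im {\cite[Theorem 1.2]{B96}, \cite[Proposition 4.1 and Theorem 5.7]{B99}}]\label{benaim}
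Let $F$ be Lipschitz. If a bounded sequence $z(n)$ satisfies \eqref{rec} and $\sum_n\gamma_n\epsilon_n$ converges, then its set $\Lambda$ of limit points is nonempty, compact, connected, invariant and internally chain recurrent.
\end{theorem}

We use this theorem through two standard observations; compare \cite[Sections 5 and 6]{B99}.

\begin{lemma}\label{principle}
Let $K$ be compact and invariant.
\begin{enumerate}
\item[(i)] If $g$ is $C^1$ near $K$, then $\dot g=0$ wherever $g|_K$ attains its maximum or minimum.
\item[(ii)] Suppose $K$ is internally chain recurrent, $g:K\to\R$ is continuous, and $J$ is an open interval. If $g$ increases strictly along orbits while its value is in $J$, then $g(K)\cap J=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the orbit of a point of $K$ stays in $K$ in both time directions. For (ii), suppose $g(z)=c\in J$ and let $K'=\{g\ge c\}$. For $t>0$ we have $\Phi_t(K')\subset\{g>c\}$. Thus for $t\ge1$ the set $\Phi_t(K')$ lies in the compact subset $\Phi_1(K')$ of $\{g>c\}$. If $\tau=1$ and $r$ is small, induction shows that any chain starting at $z$ has $g(z_j)>c$ for all $j\ge1$. Such a chain cannot return to $z$.
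\end{proof}

\subsection{Unstable equilibria}
We need the following case of Pemantle's theorem \cite[Theorem 1]{P90}; see also \cite[Theorem 2.2.4]{RT}.

\begin{theorem}\label{pemantle}
Let a process in $D$ satisfy \eqref{rec} with bounded martingale differences $\epsilon_n$. Let $z^*\in\mathring D$ be a zero of $F$ near which $F$ is $C^2$, and suppose the linearization of $F$ at $z^*$ has a positive eigenvalue on $TD$. Suppose also that $\EE[(\epsilon_n\cdot\theta)^+\mid\FF_n]\ge c>0$ for all unit vectors $\theta\in TD$ whenever $z(n)$ is near $z^*$. Then $\PP(z(n)\to z^*)=0$.
\end{theorem}

In our model the condition on the noise holds at every $z^*\in\mathring D$. Indeed, near $z^*$ every value of $(X_{n+1},Y_{n+1})$ has probability bounded below. Hence $\epsilon_n\cdot\theta$ is a bounded centered variable whose conditional variance is bounded below, uniformly in $\theta$.

\begin{lemma}\label{uniform}
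If $\alpha>1$ and $0\le\delta<1/d$, then $\PP(z(n)\to(U,U))=0$.
\end{lemma}

\begin{proof}
This is shown in \cite{Chen} for $\delta>0$, and the argument is local. The derivative of $\pi$ at $U$ multiplies a vector $\theta$ with $\sum_i\theta_i=0$ by $-\alpha$. So $(\theta,-\theta)$ is an eigenvector of the linearization of $F$, with eigenvalue $\alpha-1$, and Theorem \ref{pemantle} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

In this section $\alpha>1$, $\delta>0$, and $\Lambda$ is the limit set of $z(n)$. Since $\pi_i\ge\delta^\alpha/d$, Lemma \ref{principle}(i) shows that all coordinates are at least $\delta^\alpha/d$ on $\Lambda$. This gives $\Lambda\subset\mathring D$ and the lower bound in (a).

\subsection{Lyapunov function}
Define
\[
L(u,v)=\Big(\sum_{i=1}^d(u_iv_i)^p\Big)^{1/p}.
\]

\begin{lemma}\label{lyap}
Let $(u,v)\in\mathring D$. Then $A(u)$ and $A(v)$ are at most $\max\{L(u,v),\delta\}^\alpha$. If $L(u,v)>\delta$, then $\dot L<0$ at $(u,v)$, except when $(u,v)=(U,U)$ and $\delta<1/d$.
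\end{lemma}

\begin{proof}
Since $v_i\le f(v_i)$ and $(\alpha-1)p=\alpha$,
\begin{equation}\label{response}
L(\pi(v),v)\le A(v)\Big(\sum_if(v_i)^{-\alpha}\Big)^{1/p}=A(v)^{1/\alpha}.
\end{equation}
If $\min_iv_i\le\delta$, then $A(v)^{1/\alpha}\le\delta$. Otherwise $f(v_i)=v_i$ for all $i$, and H\"older's inequality gives
\[
1=\sum_i(u_iv_i)\,v_i^{-1}\le L(u,v)A(v)^{-1/\alpha},
\]
with equality only if $u=\pi(v)$. Together with the symmetric statements, this proves the first assertion.

The function $L$ is convex in each of its two arguments. So \eqref{ode} and \eqref{response} give
\[
\dot L\le L(\pi(v),v)+L(u,\pi(u))-2L(u,v)\le A(v)^{1/\alpha}+A(u)^{1/\alpha}-2L(u,v).
\]
When $L>\delta$, the right side is negative unless all coordinates exceed $\delta$, $u=\pi(v)$ and $v=\pi(u)$. In that case $u_i$ is proportional to $u_i^{\alpha^2}$, so $u=v=U$.
\end{proof}

\begin{lemma}\label{low}
Almost surely $L\le\delta$ on $\Lambda$.
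\end{lemma}

\begin{proof}
By Lemma \ref{lyap} and Lemma \ref{principle}(ii) applied to $-L$, the connected set $L(\Lambda)$ lies in $[0,\delta]\cup\{L(U,U)\}$. If it does not lie in $[0,\delta]$, then $L$ is constant and larger than $\delta$ on $\Lambda$. Then $\dot L=0$ on $\Lambda$, so $\Lambda=\{(U,U)\}$ and $\delta<1/d$. By Lemma \ref{uniform} this has probability zero.
\end{proof}

H\"older's inequality gives $\langle u,v\rangle\le d^{1/\alpha}L(u,v)$, and the bound $d^{1/\alpha}\delta$ in (a) follows. Once (b) is proved, the remaining bound in (a) holds with
\[
C(\alpha,d)=\max\{2d^\alpha,\ d^{1/\alpha}\delta_0^{1-\alpha}\}.
\]

\subsection{The limit set is a single point}
For the rest of this section assume $\delta\le\delta_0$. Equivalently,
\begin{equation}\label{ell}
\ell:=\log\frac1{d\delta}\ge p\log d+2\log(3pd).
\end{equation}
In the coordinates $a_i=\log(u_i/\delta)$ and $b_i=\log(v_i/\delta)$, equation \eqref{ode} reads
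\begin{equation}\label{logode}
\dot a_i=e^{\lambda-a_i-\alpha b_i^+}-1,\qquad \dot b_i=e^{\mu-b_i-\alpha a_i^+}-1,
\end{equation}
where
\begin{equation}\label{lambda}
\lambda=\log\frac1\delta-\log\sum_ke^{-\alpha b_k^+},\qquad
\mu=\log\frac1\delta-\log\sum_ke^{-\alpha a_k^+}.
\end{equation}
The two sums equal $\delta^\alpha/A(v)$ and $\delta^\alpha/A(u)$. By Lemmas \ref{lyap} and \ref{low}, almost surely they lie in $[1,d]$ on $\Lambda$. Therefore
\begin{equation}\label{range}
\ell\le\lambda,\mu\le\ell+\log d\qquad\text{on }\Lambda .
\end{equation}

\begin{definition}
Let $(S,M,T)$ be a partition of $V$ with $S,T\ne\emptyset$; the set $M$ may be empty. A subset of $\mathring D$ has \emph{type} $(S,M,T)$ if at each of its points
\begin{gather*}
a_i\ge\ell,\ b_i<0\quad(i\in S),\qquad b_i\ge\ell,\ a_i<0\quad(i\in T),\\
\alpha a_i,\ \alpha b_i\ge\log(3pd)\quad(i\in M).
\end{gather*}
\end{definition}

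\begin{lemma}\label{type}
Almost surely $\Lambda$ has a type.
\end{lemma}

\begin{proof}
Let $g_i=a_i^+-b_i^+$ and $J=((p-1)\log d,\ \ell)$. At points of $\Lambda$ where $g_i\in J$ we have $a_i>0$, so $g_i=\min\{a_i,a_i-b_i\}$. If $b_i\le0$, then $a_i=g_i<\lambda$, so $\dot a_i>0$. If $b_i\ge0$, then $\dot a_i-\dot b_i$ has the sign of
\begin{equation}\label{sign}
\lambda-\mu+(\alpha-1)g_i,
\end{equation}
which is positive by \eqref{range}, because $(\alpha-1)(p-1)=1$. Thus $g_i$ increases strictly while in $J$. By symmetry, so does $-g_i$. Lemma \ref{principle}(ii) and the connectedness of $\Lambda$ now give a partition $(S,M,T)$ such that, on all of $\Lambda$,
\[
g_i\ge\ell\ \ (i\in S),\qquad |g_i|\le(p-1)\log d\ \ (i\in M),\qquad g_i\le-\ell\ \ (i\in T).
\]

By Lemma \ref{principle}(i), $b_i=\mu-\alpha a_i^+$ at the extrema of $b_i$ on $\Lambda$. For $i\in S$ we have $a_i\ge\ell$, and so $\max_\Lambda b_i\le\log d-(\alpha-1)\ell<0$. For $i\in M$, at the minimum of $b_i$,
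\[
b_i+\alpha b_i^+=\mu-\alpha g_i\ge\ell-p\log d\ge2\log(3pd),
\]
and hence $\alpha b_i\ge\log(3pd)$. The remaining inequalities are symmetric.

Finally, $e^{-\alpha a_i^+}<1/d$ for $i\in S\cup M$, whereas $\sum_ie^{-\alpha a_i^+}\ge1$ on $\Lambda$. So $T\neq\emptyset$, and likewise $S\ne\emptyset$.
\end{proof}

\begin{lemma}\label{rigid}
A nonempty compact invariant set $K$ that has a type is a single equilibrium. There is at most one equilibrium of each type.
\end{lemma}

\begin{proof}
Write $\osc g=\max_Kg-\min_Kg$, and let $\omega=\max\{\osc\lambda,\osc\mu\}$. We apply Lemma \ref{principle}(i) repeatedly.

For $i\in S$ we have $a_i=\lambda$ at the extrema of $a_i$. So $\osc a_i\le\omega$ and, since $\ell\ge1$,
\[
\osc e^{-\alpha a_i}\le\alpha e^{-\alpha\ell}\omega\le e^{-\ell}\omega\le\omega/d .
\]
For $i\in M$ the quantity \eqref{sign} vanishes at the extrema of $g_i=a_i-b_i$, so $\osc g_i\le2\omega/(\alpha-1)$. At the extrema of $a_i$ we have $(1+\alpha)a_i=\lambda+\alpha g_i$. Hence $\alpha\osc a_i\le(1+2p)\omega\le3p\omega$, and
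\[
\osc e^{-\alpha a_i}\le\frac{3p\omega}{3pd}=\omega/d .
\]
For $i\in T$ we have $e^{-\alpha a_i^+}=1$ on $K$.

Since $T\neq\emptyset$ and the logarithm is $1$-Lipschitz on $[1,\infty)$, \eqref{lambda} yields $\osc\mu\le(d-1)\omega/d$. The same bound holds for $\lambda$, so $\omega=0$. The estimates above then show that all $a_i^+$ and $b_i^+$ are constant on $K$. Hence $\pi(u)$ and $\pi(v)$ are constant, and Lemma \ref{principle}(i) shows that $v$ and $u$ equal these constants.

The second assertion follows by applying the first to a set of two equilibria.
\end{proof}

\subsection{Non-convergence to equilibria with a shared vertex}

\begin{lemma}\label{shared}
If $z^*=(u,v)$ is an equilibrium of type $(S,M,T)$ with $M\ne\emptyset$, then $\PP(z(n)\to z^*)=0$.
\end{lemma}

\begin{proof}
No coordinate of $z^*$ equals $\delta$, so $F$ is smooth near $z^*$. Let $(\sigma,\tau)$ denote a variation of $(a,b)$. The tangent space is given by $\sum_iu_i\sigma_i=\sum_iv_i\tau_i=0$. On it the linearization of \eqref{logode} is $B-I$, where $B(\sigma,\tau)=(\sigma',\tau')$ and
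\[
\sigma_i'=\alpha\sum_{k\notin S}u_k\tau_k-\alpha\tau_i1_{i\notin S},\qquad
\tau_i'=\alpha\sum_{k\notin T}v_k\sigma_k-\alpha\sigma_i1_{i\notin T}.
\]
The tangent vectors that are constant on each of $S,M,T$ form a four-dimensional space preserved by $B$. We give it the coordinates
\[
c_1=\sigma_S-\sigma_M,\quad c_2=\sigma_T-\sigma_M,\quad c_3=\tau_M-\tau_S,\quad c_4=\tau_M-\tau_T .
\]
The tangency conditions become $-\sigma_M=u(S)c_1+u(T)c_2$ and $\tau_M=v(S)c_3+v(T)c_4$. So $B$ acts by the nonnegative matrix
\[
\alpha\begin{pmatrix}0&0&v(S)&v(T)\\0&0&0&1\\1&0&0&0\\u(S)&u(T)&0&0\end{pmatrix}.
\]
For $i\in M$ we have $v_i=\pi_i(u)\le e^{-\alpha a_i}\le1/(3pd)$. Thus $v(M)<1/p=1-1/\alpha$, and likewise for $u(M)$. Every row sum therefore exceeds $1$. By the Perron--Frobenius theorem $B$ has an eigenvalue larger than $1$, and Theorem \ref{pemantle} applies.
\end{proof}

\subsection{Conclusion of the proof}
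There are finitely many types. By Lemmas \ref{type}--\ref{shared}, $z(n)$ converges almost surely to an equilibrium of some type $(S,\emptyset,T)$, and each $S$ admits at most one such equilibrium $z^S$.

We show that every $S$ occurs. By \eqref{ell}, $(d\delta)^\alpha<\delta$, so we may choose $c\in(\delta,1/d)$ with $(\delta/c)^\alpha<\delta$. Consider the convex sets
\[
R(r,s)=\{(u,v)\in D:\ u_i\ge r,\ v_i\le s\ (i\in S);\ \ v_i\ge r,\ u_i\le s\ (i\in T)\}.
\]
The map $(u,v)\mapsto(\pi(v),\pi(u))$ sends $R=R(c,\delta)$ into $R'=R(1/d,(\delta/c)^\alpha)$. Relative to $D$, the set $R'$ has nonempty interior and $R$ is a neighborhood of $R'$. Apply Lemma \ref{reach} to the interior of $R'$, with $m$ large. On the resulting event, \eqref{shadow} and induction give $z^m(n)\in R'$ and $z(n)\in R$ for all $n\ge m$. A limit lying in $R$ can only have the type $(S,\emptyset,T)$. So $z^S$ exists and is the limit with positive probability.

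Finally, let $z^S=(u,v)$. The equilibrium equations show that $u$ and $v$ are constant on $S$ and on $T$, and that their values satisfy
\begin{equation}\label{values}
v_S=v_T(\delta/u_S)^\alpha,\qquad u_T=u_S(\delta/v_T)^\alpha .
\end{equation}
Both quantities are at most $(d\delta)^\alpha$, so $\langle u,v\rangle\le2(d\delta)^\alpha$. As $\delta\to0$ it follows that $u_S\to1/|S|$ and $v_T\to1/|T|$. Substituting \eqref{values} into $\langle u,v\rangle=|S|u_Sv_S+|T|u_Tv_T$ gives the stated asymptotics. \qed

\section{Proof of Theorem \ref{zero}}\label{pf2}

In this section $\alpha>1$ and $\delta=0$. The vector field may be singular on the boundary of $D$, so we work with the counts. Put
\[
W_n=\sum_k\eta_k(n)^{-\alpha},\qquad W_n'=\sum_k\xi_k(n)^{-\alpha}.
\]
Both sequences decrease, and $\pi_i(y(n))=\eta_i(n)^{-\alpha}/W_n$, $\pi_i(x(n))=\xi_i(n)^{-\alpha}/W_n'$. Define the random sets
\[
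S=\{i:\eta_i\text{ is bounded}\},\qquad T=\{i:\xi_i\text{ is bounded}\},\qquad M=V\setminus(S\cup T).
\]
For $i\in S$, $\pi_i(y(n))$ has a positive limit, and by Lemma \ref{comp} so does $x_i(n)$. Similarly $y_i(n)$ has a positive limit for $i\in T$. In particular $S\cap T=\emptyset$. The main task is to show that $M=\emptyset$.

\subsection{Comparing two vertices}

\begin{lemma}\label{pair}
Almost surely, for all $i,j\in M$, the ratios $\xi_i(n)/\xi_j(n)$ and $\eta_j(n)/\eta_i(n)$ have a common limit, which is $0$, $1$ or $\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{comp} it suffices to treat $r_n=\bar\xi_i(n)/\bar\xi_j(n)$ and $s_n=\bar\eta_j(n)/\bar\eta_i(n)$. By the same lemma,
\begin{equation}\label{average}
\begin{aligned}
r_{n+1}&=(1-\theta_n)r_n+\theta_n(1+o(1))s_n^\alpha,\\
s_{n+1}&=(1-\theta_n')s_n+\theta_n'(1+o(1))r_n^\alpha,
\end{aligned}
\end{equation}
where $1-\theta_n=\bar\xi_j(n)/\bar\xi_j(n+1)$ and $1-\theta_n'=\bar\eta_i(n)/\bar\eta_i(n+1)$. The four compensators diverge and have bounded increments. Hence $\sum\theta_n=\sum\theta_n'=\infty$, and $r_{n+1}/r_n$ and $s_{n+1}/s_n$ tend to $1$.

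Suppose that $\min\{r_n,s_n\}\ge c$ infinitely often for some $c>1$. For large $n$, \eqref{average} preserves this inequality, so $c_*=\liminf\min\{r_n,s_n\}>1$. Then \eqref{average} gives $c_*\ge c_*^\alpha$, so $c_*=\infty$. In the same way, both sequences tend to $0$ if $\liminf\max\{r_n,s_n\}<1$.

In the remaining case,
\[
\limsup\min\{r_n,s_n\}\le1\le\liminf\max\{r_n,s_n\}.
\]
Fix $c>1$. At large times with $r_n>c$ we have $s_n\le1+o(1)$, and so $r_{n+1}\le r_n-\theta_n(c-\sqrt c)$. Thus $r_n$ decreases while above $c$ and cannot stay there forever. Since $r_{n+1}/r_n\to1$, we get $\limsup r_n\le c$. The same reasoning gives $\liminf r_n\ge1/c$. Hence $r_n\to1$, and likewise $s_n\to1$.
\end{proof}

\begin{lemma}\label{nonempty}
Almost surely $S$ and $T$ are nonempty.
\end{lemma}

\begin{proof}
By symmetry it is enough to exclude $T=\emptyset$. In that case $\sum_{k\in M}\eta_k(n)=n+O(1)$. By Lemma \ref{pair} the growth rates of these counts are totally ordered, so some $j\in M$ has $\eta_j(n)\asymp n$. If $S\neq\emptyset$, then $W_n$ is bounded below, and $\pi_j(y(n))=O(n^{-\alpha})$ is summable. This would put $j$ in $T$. Hence $M=V$, and there is also a vertex $i$ with $\xi_i(n)\asymp n$.

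By Lemma \ref{uniform}, almost surely not all the limits in Lemma \ref{pair} equal $1$. Choose $k,l$ with $\xi_k/\xi_l\to\infty$ and $\eta_l/\eta_k\to\infty$. As $\xi_k=O(\xi_i)$, Lemma \ref{pair} gives $\eta_i=O(\eta_k)=o(n)$. Similarly $\xi_j=O(\xi_l)=o(n)$. So $m_n=\bar\eta_i(n)+\bar\xi_j(n)$ is $o(n)$, and
\begin{equation}\label{growth}
m_{n+1}-m_n\le\Big(\frac{\xi_j(n)}{\xi_i(n)}\Big)^\alpha+\Big(\frac{\eta_i(n)}{\eta_j(n)}\Big)^\alpha=O\big((m_n/n)^\alpha\big).
\end{equation}
The right side is $o(m_n/n)$, so $m_n=n^{o(1)}$. But then the right side of \eqref{growth} is summable, and $m_n$ is bounded. This contradicts $M=V$.
\end{proof}

\subsection{No vertex is shared forever}
The next proof uses tail sums of the weights, familiar from Rubin's treatment of strongly reinforced urns \cite{Davis}. It ends with a standard argument on the fluctuations of a martingale tail, of the kind used in \cite{P90,RT}.

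\begin{lemma}\label{noM}
Almost surely $M=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{nonempty}, $W_n$ and $W_n'$ have the positive limits
\[
w=\sum_{k\in S}\eta_k(\infty)^{-\alpha},\qquad w'=\sum_{k\in T}\xi_k(\infty)^{-\alpha}.
\]
These take only countably many values. We may therefore fix $i$ and deterministic $w,w'>0$, and show that the event $\Gamma=\{i\in M,\ W_n\to w,\ W_n'\to w'\}$ is null.

\emph{Growth rates on $\Gamma$.} Let $k\in M$. By Lemma \ref{comp}, the increments of $w\bar\xi_k^{1-\alpha}$ and of $w'\bar\eta_k^{1-\alpha}$ are both asymptotic to $(1-\alpha)(\bar\xi_k\bar\eta_k)^{-\alpha}$. Both sequences tend to $0$, so summing from $n$ to $\infty$ shows that their ratio tends to $1$. Thus $\bar\xi_k\asymp\bar\eta_k$. It follows that the increments of $\bar\xi_k^{1+\alpha}$ are of order $1$, and $\xi_k\asymp\eta_k\asymp n^{1/(1+\alpha)}$. Put $\beta=\alpha/(1+\alpha)\in(1/2,1)$. As the unbounded counts at vertices of $S\cup T$ grow linearly, we obtain
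\begin{equation}\label{rates}
\xi_i(n)^{-\alpha}\asymp\eta_i(n)^{-\alpha}\asymp n^{-\beta},\qquad |W_n-w|+|W_n'-w'|=O(n^{-\beta}).
\end{equation}

\emph{An approximate martingale.} Let $h(s)=\sum_{k\ge0}(s+k)^{-\alpha}$ and
\[
Z_n=w\,h(\xi_i(n))-w'h(\eta_i(n)).
\]
On $\Gamma$ we have $Z_n\to0$. Moreover,
\[
Z_{n+1}-Z_n=w'\eta_i(n)^{-\alpha}1_{Y_{n+1}=i}-w\,\xi_i(n)^{-\alpha}1_{X_{n+1}=i}=\nu_n+\zeta_n,
\]
where $\EE[\zeta_n\mid\FF_n]=0$ and
\[
\nu_n=\big(\xi_i(n)\eta_i(n)\big)^{-\alpha}\Big(\frac{w'}{W_n'}-\frac w{W_n}\Big).
\]
For an integer $K\ge1$, let $G_n\in\FF_n$ be the event that $|\nu_n|\le Kn^{-3\beta}$ and
\begin{equation}\label{moments}
K^{-1}n^{-3\beta}\le\EE[\zeta_n^2\mid\FF_n]\le Kn^{-3\beta},\qquad \EE[\zeta_n^4\mid\FF_n]\le Kn^{-5\beta}.
\end{equation}
Let $G=\{Z_n\to0\}\cap\bigcap_{n\ge K}G_n$. By \eqref{rates} and the conditional independence of the two moves, almost every point of $\Gamma$ belongs to $G$ for some $K$. So it suffices to prove $\PP(G)=0$ for each $K$.

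\emph{Fluctuations of the tail.} Enlarge the filtration by independent fair signs. Let $\tilde\zeta_n=\zeta_n$ on $G_n$, and otherwise let $\tilde\zeta_n=\pm n^{-3\beta/2}$, using a sign revealed at time $n+1$. These martingale differences always satisfy \eqref{moments}. Put $R_n=\sum_{k\ge n}\tilde\zeta_k$ and $s_n=n^{(1-3\beta)/2}$, so that $s_n\to0$. Below, $c_1,c_2,C$ are positive and deterministic.

Orthogonality, Rosenthal's martingale inequality \cite[Theorem 2.12]{HH} and $\beta<1$ give
\[
\EE[R_n^2\mid\FF_n]\asymp s_n^2,\qquad \EE[R_n^4\mid\FF_n]\le C(s_n^4+n^{1-5\beta})\le2Cs_n^4,
\]
with deterministic constants. By H\"older's inequality $\EE[|R_n|\mid\FF_n]\ge c_1s_n$. Since $R_n$ is conditionally centered, its positive and negative parts each have conditional mean at least $c_1s_n/2$. The Paley--Zygmund inequality then yields
\[
\PP(R_n\ge c_2s_n\mid\FF_n)\ge c_2,\qquad \PP(R_n\le-c_2s_n\mid\FF_n)\ge c_2 .
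\]
Choosing the sign to be that of $Z_n$, we get $\PP(|Z_n+R_n|\ge c_2s_n\mid\FF_n)\ge c_2$. On $G$, however, for $n\ge K$,
\[
|Z_n+R_n|=\Big|\sum_{k\ge n}\nu_k\Big|\le K\sum_{k\ge n}k^{-3\beta}=o(s_n).
\]
Hence $\PP(G\mid\FF_n)\le1-c_2$ for all large $n$, and L\'evy's zero-one law gives $\PP(G)=0$.
\end{proof}

\subsection{Conclusion of the proof}
We now know that $S$ and $T$ are nonempty and partition $V$. By their definition, $X_n\in S$ and $Y_n\in T$ for all large $n$. The limits of $x(n)$ and $y(n)$ were found at the start of this section. Also
\[
(n+d)\langle x(n),y(n)\rangle=\sum_{i\in S}x_i(n)\eta_i(n)+\sum_{i\in T}y_i(n)\xi_i(n)
\]
has a finite positive limit.

Finally, fix a partition of $V$ into nonempty sets $S_0,T_0$. Suppose $X$ has so far visited only $S_0$, and $Y$ only $T_0$. Conditioned on lying in $S_0$, the next position of $X$ then has law proportional to $\eta_i(0)^{-\alpha}$, $i\in S_0$, and the symmetric statement holds for $Y$. Let $\tilde\EE$ denote expectation when all moves are independent with these two laws. Then
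\[
\PP(X_n\in S_0,\ Y_n\in T_0\text{ for all }n\ge1)=\tilde\EE\prod_{n\ge0}\pi(y(n))(S_0)\,\pi(x(n))(T_0).
\]
The factors are positive, and by the law of large numbers they are almost surely $1-O(n^{-\alpha})$. So this probability is positive. \qed

\section{Proof of Theorem \ref{weak}}\label{pf3}

In this section $\alpha\le1$ and $\delta\ge0$.

\subsection{Stability of all equilibria}
For positive $v,v'\in\Delta$ let
\[
\rho(v,v')=\max_{i,j}\frac{v_iv_j'}{v_jv_i'} .
\]
Then $\log\rho$ is Hilbert's projective metric, whose use for positive maps goes back to Birkhoff \cite{Birkhoff}. The ratio $f(v_i)/f(v_i')$ lies between $1$ and $v_i/v_i'$, and hence between $\min_kv_k/v_k'$ and $\max_kv_k/v_k'$. Therefore
\begin{equation}\label{nonexp}
\rho(\pi(v),\pi(v'))\le\rho(v,v')^\alpha\le\rho(v,v').
\end{equation}
For two points of $\mathring D$, let $\rho$ be the larger of its values on the two components.

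\begin{lemma}\label{hilbert}
Let $z^*=(u^*,v^*)$ be an equilibrium with smallest coordinate $c$. Suppose $z(n),z^m(n)\in\mathring D$, and put $H_n=\rho(z^m(n),z^*)$ and $e_n=\rho(z(n),z^m(n))-1$. Then
\[
H_{n+1}\le H_n(1+2\gamma_ne_n/c).
\]
\end{lemma}

\begin{proof}
Let $s_i=x^m_i(n)/u_i^*$ and $t_i=\pi_i(y(n))/u_i^*$. By \eqref{shadow}, $s_i'=x^m_i(n+1)/u_i^*$ equals $(1-\gamma_n)s_i+\gamma_nt_i$. We have $s_i\le H_ns_j$, and \eqref{nonexp} gives $t_i\le(1+e_n)H_nt_j$. The latter implies $t_i-H_nt_j\le e_nt_i\le e_n/c$. Thus
\[
s_i'\le H_ns_j'+\gamma_ne_n/c .
\]
Since $\max_is_i\ge1$, we also have $s_j'\ge s_j/2\ge1/(2H_n)$. Dividing by $s_j'$ gives the bound for the first component, and the second is symmetric.
\end{proof}

\begin{lemma}\label{fejer}
Almost surely, the limit set $\Lambda$ of $z(n)$ lies in $\mathring D$, and if it contains an equilibrium then $z(n)$ converges.
\end{lemma}

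\begin{proof}
Let $q_n$ be the smallest of the $2d$ compensators. If $\delta>0$, then $q_n$ grows linearly. If $\delta=0$, we use $\pi_i(v)\ge d^{-1}\min_kv_k$, which holds because $\alpha\le1$. As the initial counts are positive, this shows first that $q_n\to\infty$. With Lemma \ref{comp} it then gives $q_{n+1}\ge q_n(1+1/(2dn))$ for large $n$. In both cases $1/q_n=O(n^{-1/(2d)})$.

Take $m=0$ in Lemma \ref{hilbert}. By Lemma \ref{comp}, $e_n=O(n^{-1/(6d)})$, so $\sum\gamma_ne_n$ converges. Consequently, simultaneously for all equilibria $z^*$, the sequence $H_n$ has a finite limit, and $\rho(z(n),z^*)$ has the same limit. Taking $z^*=(U,U)$ gives $\Lambda\subset\mathring D$. If $z^*\in\Lambda$, the limit is $1$, so $z(n)\to z^*$.
\end{proof}

\subsection{Conclusion of the proof}
By Theorem \ref{benaim}, $\Lambda$ is invariant for \eqref{ode}. This includes the case $\delta=0$: by Lemma \ref{fejer} the coordinates of a given path are bounded below, so the path also satisfies \eqref{rec} with a sufficiently small positive truncation level.

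We show that $\Lambda$ contains an equilibrium. For $i,j\in V$ set
\[
P=\log\frac{u_i}{u_j},\quad Q=\log\frac{v_j}{v_i},\quad
\tilde P=\log\frac{f(u_i)}{f(u_j)},\quad \tilde Q=\log\frac{f(v_j)}{f(v_i)} .
\]
Then $\tilde P$ lies between $0$ and $P$, and $\tilde Q$ between $0$ and $Q$. By \eqref{ode}, $\dot P$ has the sign of $\alpha\tilde Q-P$, and $\dot Q$ has the sign of $\alpha\tilde P-Q$. So $h_{ij}=\max\{0,P,Q\}$ does not increase along orbits.

Let $K\subset\Lambda$ be the omega limit set of an orbit in $\Lambda$. Each $h_{ij}$ is constant on $K$. Suppose $h_{ij}=c>0$. If $P<c$ at some point of $K$, then along a short piece of its orbit we have both $Q=c$ and $\dot Q<0$, which is impossible. So $P=c$ on $K$, and likewise $Q=c$. In the same way $P$ and $Q$ are constant if $h_{ji}>0$, and they vanish if $h_{ij}=h_{ji}=0$. Thus $K$ is a single equilibrium. By Lemma \ref{fejer}, $z(n)$ converges to it.

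At an equilibrium, $P=\alpha\tilde Q$ and $Q=\alpha\tilde P$, so $|P|\le\alpha|Q|\le\alpha^2|P|$. For $\alpha<1$ this forces $u=v=U$. For $\alpha=1$ it forces $P=Q=\tilde P=\tilde Q$ for all $i,j$. Then $u_iv_i$, $f(u_i)/u_i$ and $f(v_i)/v_i$ do not depend on $i$. Consequently either $u=v=U$, or all coordinates are at least $\delta$. If $\delta\ge1/d$, only $(U,U)$ remains. If $\delta<1/d$, every equilibrium lies in $E$, and conversely every point of $E$ is an equilibrium.

It remains to find the support in (b). Fix $z^*\in E$ and $0<r<1/2$, and apply Lemma \ref{reach} to $O=\{z\in\mathring D:\rho(z,z^*)<1+r\}$. On the resulting event, as long as $H_n\le2$, the coordinates of $z^m(n)$ are bounded below. So for large $m$ we have $e_n\le Cn^{-1/3}$, with $C$ depending only on $z^*$. If $m$ is large enough, Lemma \ref{hilbert} and induction give $H_n\le1+2r$ for all $n\ge m$. Hence $\rho(\lim z(n),z^*)\le1+2r$ with positive probability. \qed

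\section{Further problems}\label{further}

The bounds of Theorem \ref{main}(a) hold for every $\delta>0$, whereas part (b) requires $\log(1/\delta)$ to be at least of order $1/(\alpha-1)$. For odd $d$ a condition of this order is necessary.

\begin{proposition}\label{odd}
Let $d$ be odd, $\alpha>1$ and $(1+1/d)^{-1/(\alpha-1)}<\delta\le d^{-2}$. Then no equilibrium has the form described in Theorem \ref{main}(b).
\end{proposition}

\begin{proof}
Such an equilibrium would satisfy \eqref{values}. By symmetry assume $|S|<|T|$, so that $|T|/|S|\ge(d+1)/(d-1)$. We have $v_T\le1/|T|$ and $|S|u_S\ge1-d\delta\ge1-1/d$. Hence
\[
\delta>u_T\ge\Big(1-\frac1d\Big)\frac{|T|}{|S|}\,\delta^\alpha\ge\Big(1+\frac1d\Big)\delta^\alpha,
\]
contrary to the lower bound on $\delta$.
\end{proof}

Our results give convergence of $z(n)$ for all parameters outside the range $\alpha>1$, $\delta>\delta_0$. In that range we have bounded the overlap but have not proved convergence.

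\begin{problem}
Does $z(n)$ converge almost surely when $\alpha>1$ and $\delta>\delta_0$? Can the factor $d^{1/\alpha}$ in Theorem \ref{main}(a) be replaced there by an absolute constant?
\end{problem}

\begin{thebibliography}{99}

\bibitem{B96} M. Bena\"im, \emph{A dynamical system approach to stochastic approximations}, SIAM J. Control Optim. \textbf{34} (1996), 437--472.

\bibitem{B99} M. Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, 1--68.

\bibitem{Birkhoff} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{Chen} J. Chen, \emph{A class of multi-particle reinforced interacting random walks}, arXiv:1210.3795. Published as \emph{Two particles' repelling random walks on the complete graph}, Electron. J. Probab. \textbf{19} (2014), no.~113, 1--17. Statement numbers refer to the preprint.

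\bibitem{Davis} B. Davis, \emph{Reinforced random walk}, Probab. Theory Related Fields \textbf{84} (1990), 203--229.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 4th ed., Cambridge University Press, 2010.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{P90} R. Pemantle, \emph{Nonconvergence to unstable points in urn models and stochastic approximations}, Ann. Probab. \textbf{18} (1990), 698--712.

\bibitem{Psurvey} R. Pemantle, \emph{A survey of random processes with reinforcement}, Probab. Surv. \textbf{4} (2007), 1--79.

\bibitem{PCR} F. P. A. Prado, C. F. Coletti and R. A. Rosales, \emph{Two repelling random walks on $\mathbb Z$}, Stochastic Process. Appl. (2023), arXiv:2005.00666.

\bibitem{PR} F. P. A. Prado and R. A. Rosales, \emph{Interacting vertex reinforced random walks on complete sub-graphs}, arXiv:2508.15992.

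\bibitem{RT} O. Raimond and P. Tarr\`es, \emph{Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes}, arXiv:2311.02978.

\bibitem{RPP} R. A. Rosales, F. P. A. Prado and B. Pires, \emph{Vertex reinforced random walks with exponential interaction on complete graphs}, Stochastic Process. Appl. (2022), arXiv:2012.14598.

\end{thebibliography}

\end{document}
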